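\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{Hierarchical equilibria of branching populations\\ through the family tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider critical branching random walk on the hierarchical group $\Omega_N$ in which entire families also die and replicate critically. Dawson, Gorostiza and Wakolbinger showed that, for strongly transient migration, the equilibrium densities in nested balls converge as $N\to\infty$ to a backward Markov chain on $\mathbb R_+$. We give a short proof of this theorem under its original hypotheses. Given the genealogical tree of the families, the generating function of the population solves an ordinary differential equation in $\ell^1(\Omega_N)$ along each edge. One comparison with an explicit approximate solution carries the Laplace transform from each scale to the next. The proof needs no convergence of processes and no moments beyond the second.
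\end{abstract}

\bigskip\noindent{\bf Mathematics Subject Classifications (2020):} Primary 60J80; Secondary 60J68, 60K35.

\bigskip\noindent{\bf Key words:} Two-level branching, hierarchical group, mean-field limit, family tree, Laplace functional.

\tableofcontents

\section{Introduction}

In a critical spatial population, reproduction builds up clumps and migration dissolves them. An equilibrium of positive density exists only if migration is strong enough. When only individuals reproduce, the migration has to be transient. In the two-level systems of Dawson and Hochberg \cite{DH}, whole families are also removed or copied, and it has to be strongly transient (see \cite{Wu,GHW}). For simple random walk the two thresholds are dimensions 2 and 4.

On the hierarchical group $\Omega_N$ one can approach these thresholds by letting $N\to\infty$. Balls of different radii then relax on different time scales, and each ball sees the next one as a frozen reservoir. Dawson and Greven \cite{DG} used this to describe the one-level equilibrium by a Markov chain indexed by the radius. Dawson, Gorostiza and Wakolbinger \cite{DGW} obtained the corresponding theorem for two-level branching. It is restated below as Theorem \ref{main}.

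The proof in \cite{DGW}, which is the only one we know, follows the population forward in time. It uses a diffusion limit with multitype immigration, a system of higher moment equations, and a pointwise ergodic theorem. Its central step is the convergence of a martingale problem for the sizes of the families in two nested balls. The difficulty there is that individuals entering a ball may belong to the same family, and are then not independent.

We condition instead on the tree formed by the families, and compute from its tips to its root. Given this tree, individuals do evolve independently. The generating function is therefore described by a single function on $\Omega_N$, which follows the one-level equation along the edges. That equation is a contraction in $\ell^1(\Omega_N)$, so the errors of an approximate solution simply add up over the tree. Their expected sum is $O(N^{-1/2})$. This replaces the diffusion limits and the analysis of the immigrants. We do not address the process-level and genealogical results that \cite{DGW} also contains.

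Several ingredients are borrowed. Passing through one scale at a time is the strategy of \cite{DG,DGW}. The treatment of two-level systems through the canonical measure of the one-level equilibrium comes from \cite{GHW,DGW1}, and the spectrum of hierarchical walks is well known (see \cite{DGW2}). Solving semilinear equations on a random tree goes back at least to McKean \cite{M}. Closest to our Section \ref{sec:tree} is the work of Lambert and Schertzer \cite{LSch} on nested coalescents. They consider masses that decay by an ordinary differential equation and add up at mergers, and they show that the Laplace transform of such a mass solves a semilinear equation for a continuous-state branching generator. What we add is the spatial comparison along the tree, Proposition \ref{step}. No result of \cite{DGW} is used in the proof.

\section{Overview}

\subsection{The limiting hierarchy}

For $a,c>0$ put $G_c=\frac12x\,\partial_x^2-cx\,\partial_x$ and consider the equation
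\[
\partial_t\xi=\sqrt{\xi}\,\dot W+G_c^*\xi-ca\,\delta_0' .
\]
It describes the family sizes in a large block whose surroundings have density $a$. Its solution is the two-level diffusion of \cite{DH}, with immigration from the boundary as in \cite{LS}. The state $\xi_t$ is a measure on $(0,\infty)$ with $\langle\xi_t,x\rangle<\infty$, and the equation has the following meaning. For every $V\in C^2[0,\infty)$ with $V(0)=0$ and $V',V''$ bounded,
\begin{equation}\label{spde}
\langle\xi_t,V\rangle-\langle\xi_0,V\rangle-\int_0^t\big(\langle\xi_s,G_cV\rangle+caV'(0)\big)\,ds
\end{equation}
is a continuous local martingale with quadratic variation $\int_0^t\langle\xi_s,V^2\rangle\,ds$.

Fix positive numbers $c_0,c_1,\ldots$ with
\begin{equation}\label{hyp}
\limsup_{k\to\infty}\frac{c_{k+1}}{c_k}<\infty,\qquad \sum_k c_k^{-2}<\infty .
\end{equation}
Let $\Pi_\ell(a,\cdot)$ be the law of $\langle\xi,x\rangle$, where $\xi$ is an equilibrium state of (\ref{spde}) with $c=c_\ell$. Put $\Pi_\ell(0,\cdot)=\delta_0$.

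\subsection{Two-level branching on the hierarchical group}

\subsubsection{Migration}
The group $\Omega_N$ consists of the sequences $(y_1,y_2,\ldots)$ in $\mathbb Z/N\mathbb Z$ with finitely many nonzero entries. The distance between two sequences is the last index at which they differ. The ball $B_k$ of radius $k$ about $0$ has $N^k$ points, and we write
\[
e_k=N^{-k}\mathbf 1_{B_k}.
\]
By translation invariance it is enough to consider these balls.

For each $k\ge1$, an individual jumps at rate $q_k=c_{k-1}N^{-(k-1)/2}$ to a uniformly chosen site at distance $k$. We take $N^{1/2}>\limsup c_{k+1}/c_k$, so that $\sum_k q_k<\infty$. The generator $A$ of this walk is then symmetric and bounded on $\ell^1(\Omega_N)$. Its semigroup is denoted by $P_t$, and $\|\cdot\|_p$ is the norm of $\ell^p(\Omega_N)$.

\subsubsection{Branching of individuals}
At rate one each individual dies or splits in two, with equal probabilities. This defines a branching random walk $X_t$ on the counting measures on $\Omega_N$, with semigroup $S_t$. For $w_0:\Omega_N\to[0,1]$ its generating function is
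\begin{equation}\label{gf}
\E_\mu\prod_y(1-w_0(y))^{X_s(y)}=\prod_y(1-w_s(y))^{\mu(y)},
\qquad \dot w=Aw-\tfrac12w^2 .
\end{equation}
In particular $0\le w_s\le P_sw_0$.

Started from a Poisson field of intensity $\theta>0$, this system converges to an infinitely divisible equilibrium \cite{LMW}. The equilibrium is the superposition of a Poisson system of \emph{families}, which are nonzero counting measures. Their intensity is the canonical measure $R$. We use three classical properties of $R$ (see \cite[Sections 2.2 and 2.3]{DGW1}), whose short derivation is recalled in the Appendix. If $F\ge0$ vanishes at the empty family and $0\le f\in\ell^1(\Omega_N)$, then
\begin{gather}
\int S_tF\,dR=\int F\,dR,\qquad \int\langle\mu,f\rangle\,R(d\mu)=\theta\|f\|_1,\label{R1}\\
Q(f):=\int\langle\mu,f\rangle^2R(d\mu)=\theta\|f\|_2^2+\theta\int_0^\infty\|P_sf\|_2^2\,ds.\label{R2}
\end{gather}

\subsubsection{Branching of families}
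In the two-level system each family evolves as $X$ does. In addition, at rate one it is removed or replaced by two copies of itself, with equal probabilities. The copies evolve independently from then on.

Start from the Poisson system of families with intensity $R$ at time $t_0$, and let $t_0\to-\infty$. The limit in law at time $0$ is the \emph{two-level equilibrium}. We write $\zeta_\ell^{(N,\theta)}$ for $N^{-\ell}$ times its number of individuals in $B_\ell$. The convergence of these counts as $t_0\to-\infty$ is contained in Lemma \ref{exponent}.

\subsection{Convergence theorem}

The following statement combines Theorem 2.4.1 and Proposition 2.1.1\,b) of \cite{DGW}, in the numbering of the arXiv version.

\begin{theorem}[Hierarchical mean-field limit]\label{main}
Assume (\ref{hyp}) and let $\theta>0$. There is a backward Markov chain $(\ldots,\zeta_2^\theta,\zeta_1^\theta)$, unique in law, such that $\zeta_\ell^\theta$ has conditional law $\Pi_\ell(a,\cdot)$ given $\zeta_{\ell+1}^\theta=a$, and
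\[
\E\zeta_\ell^\theta=\theta\ \text{ for all }\ell,\qquad \lim_{\ell\to\infty}\zeta_\ell^\theta=\theta\ \text{ a.s.}
\]
In the sense of finite dimensional distributions,
\[
\{\zeta_\ell^{(N,\theta)}\}_{\ell\ge1}\Longrightarrow\{\zeta_\ell^\theta\}_{\ell\ge1}\qquad\text{as }N\to\infty .
\]
\end{theorem}

Section \ref{sec:tree} shows that $\Pi_\ell(a,\cdot)$ has a Laplace transform of the form $e^{-a\phi_{c_\ell}(\lambda)}$, and expresses $\phi_c$ through the family tree. Section \ref{sec:limit} shows that running the system for a large multiple of the time $N^{\ell/2}$ turns the test function $\lambda e_\ell$ approximately into $\phi_{c_\ell}(\lambda)e_{\ell+1}$. In equilibrium this is the Markov property of the limit. A second moment bound supplies the boundary condition at $\ell=\infty$.

\section{The family tree}\label{sec:tree}

\subsection{Labels and their means}

Follow one family and its copies for a time $t$, ignoring their contents and keeping families that have become empty. The result is a critical binary Galton--Watson tree $\T_t$ with branching rate one. The \emph{depth} of a point is the time remaining until $t$, so the root has depth $t$. Leaves of depth $0$ are \emph{tips}, and the other leaves are \emph{dead ends}.

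A \emph{label} is a function on $\T_t$ that is computed from the leaves towards the root. It has a prescribed value at the tips and the value $0$ at the dead ends. Along the edges it solves a differential equation in the depth. At a branch point it is a function of the two incoming values, which we mark by $'$ and $''$. A subscript $t$ denotes the value at the root of $\T_t$.

The simplest label is the number $Z$ of tips descending from a point. It satisfies
\begin{equation}\label{Z}
\E Z_t=1,\qquad \E Z_t^2=1+t .
\end{equation}
On average there is one point at depth $s$, and each such point is the root of a copy of $\T_s$. Branch points occur at rate $\frac12$ and carry two independent copies. Hence, for any function $\gamma\ge0$ of the subtree descending from a point,
\begin{equation}\label{mean}
\E\int_{\T_t}\gamma=\int_0^t\E\gamma_s\,ds,\qquad \E\sum_{\text{branch points}}Z'Z''=\frac t2 ,
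\end{equation}
where the first integral is with respect to length.

Given $c,\eps>0$ and $\lambda\ge0$, define two real labels $u$ and $b$. Both are added at branch points. At the tips $u=\lambda$ and $b=0$, and along the edges
\begin{equation}\label{ub}
\dot u=-c\eps u-\tfrac12\eps^2u^2,\qquad \dot b=c\eps u .
\end{equation}
By induction from the leaves, $u$ and $b$ are nonnegative, and at depth $s$
\begin{equation}\label{ubbound}
u\le\lambda e^{-c\eps s}Z,\qquad u+b\le\lambda Z .
\end{equation}
By (\ref{mean}) we have $\E b_t=c\eps\int_0^t\E u_s\,ds$. It follows that
\begin{equation}\label{phieps}
\phi_c^\eps(\lambda):=\lim_{t\to\infty}\E b_t\le\lambda,\qquad
0\le\phi_c^\eps(\lambda)-\E b_t\le\lambda e^{-c\eps t}.
\end{equation}

\subsection{The Laplace exponent of the limiting kernel}

\begin{lemma}\label{kernel}
The limit $\phi_c(\lambda)=\lim_{\eps\downarrow0}\phi_c^\eps(\lambda)$ exists and lies in $[0,\lambda]$. Every equilibrium state $\xi$ of (\ref{spde}) satisfies
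\[
\E e^{-\lambda\langle\xi,x\rangle}=e^{-a\phi_c(\lambda)} .
\]
\end{lemma}

\begin{proof}
Put $p(t,x)=\E e^{-\eps xu_t}$. At each given $t$ the variable $u_t$ is a.s.\ continuous in $t$. On $[0,T]$ it is dominated by $\lambda\sup_{t\le T}Z_t$, which is square integrable. So $p$, $\partial_xp$ and $\partial_x^2p$ are jointly continuous, and bounded for bounded $t$.

During an initial time interval of length $\delta$, the first family dies with probability $\delta/2+o(\delta)$ and splits once with probability $\delta/2+o(\delta)$. With probability $1-\delta+o(\delta)$ it does neither. Therefore the right derivative of $p$ in $t$ is
\[
\E\big[\eps x\big(c\eps u_t+\tfrac12\eps^2u_t^2\big)e^{-\eps xu_t}\big]+\tfrac12+\tfrac12p^2-p
=\eps\,G_cp+\tfrac12(1-p)^2 .
\]
This is continuous, so it is a two-sided derivative. Thus $V_s(x)=\eps^{-1}(1-p(s/\eps,x))$ satisfies
\[
\partial_sV=G_cV-\tfrac12V^2,\qquad V_0(x)=\eps^{-1}(1-e^{-\eps\lambda x}),\qquad 0\le V_s(x)\le\lambda e^{-cs}x .
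\]
Moreover $V_s'(0)=\E u_{s/\eps}$, so that $c\int_0^TV_s'(0)\,ds=\E b_{T/\eps}$.

Each $V_s$ is admissible in (\ref{spde}). The derivative $\partial_sV$ is jointly continuous, and is $O(x)$ uniformly for bounded $s$. Hence (\ref{spde}) extends to the time dependent test function $V_{T-s}$, by freezing it on a fine time grid. We obtain
\[
d\big(\langle\xi_s,V_{T-s}\rangle+a\,\E b_{(T-s)/\eps}\big)=dM_s+\tfrac12\,d\langle M\rangle_s,
\]
where $M$ is a continuous local martingale with $d\langle M\rangle_s=\langle\xi_s,V_{T-s}^2\rangle\,ds$. So $\exp(-\langle\xi_s,V_{T-s}\rangle-a\,\E b_{(T-s)/\eps})$ is a bounded martingale, and
\[
\E e^{-\langle\xi_T,V_0\rangle}=e^{-a\E b_{T/\eps}}\;\E e^{-\langle\xi_0,V_T\rangle}.
\]
In equilibrium the left side does not depend on $T$. Letting $T\to\infty$ gives $\E e^{-\langle\xi,V_0\rangle}=e^{-a\phi_c^\eps(\lambda)}$. Finally $V_0(x)\uparrow\lambda x$ as $\eps\downarrow0$. Monotone convergence and (\ref{phieps}) give both assertions.
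\end{proof}

\section{The hierarchical mean-field limit}\label{sec:limit}

\subsection{Estimates for the random walk}

\begin{lemma}\label{walk}
For each fixed $k\ge1$, as $N\to\infty$,
\begin{gather}
\|Ae_k\|_1=O(N^{-k/2}),\qquad Q(e_k)=O(N^{-k/2}),\label{w1}\\
\big\|Ae_k+c_kN^{-k/2}(e_k-e_{k+1})\big\|_1=O(N^{-(k+1)/2}).\label{w2}
\end{gather}
For all $k$ and $N$,
\begin{equation}\label{w3}
Q(e_k)+\int_0^\infty Q(P_se_k)\,ds\le\theta\sigma_k^{(N)},\qquad
\sigma_k^{(N)}:=\sum_{j\ge k}\Big(N^{-j/2}+\frac1{2c_j}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$, the function $d_j=e_j-e_{j+1}$ is constant on each ball of radius $j$ and sums to zero on each ball of radius $j+1$. A jump of length at most $j$ does not change it. A jump of length $j+1$ multiplies it on average by $-1/(N-1)$. After a longer jump its mean is zero. Hence
\[
Ad_j=-r_jd_j,\qquad r_j=\frac N{N-1}\,q_{j+1}+\sum_{i>j+1}q_i\ \ge\ c_jN^{-j/2}.
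\]
By (\ref{hyp}) the $c_i$ grow at most exponentially, so $r_j=N^{-j/2}(c_j+O(N^{-1/2}))$ for fixed $j$. Only jumps longer than $k$ change $e_k$, whence $\|Ae_k\|_1\le2\sum_{i>k}q_i\le2r_k$. This gives the first part of (\ref{w1}). Then (\ref{w2}) follows from $Ae_k=-r_kd_k+Ae_{k+1}$.

The $d_j$ are orthogonal, $\|d_j\|_2^2\le N^{-j}$, and $e_k=\sum_{j\ge k}d_j$ in $\ell^2$. Therefore
\begin{equation}\label{l2}
\|P_se_k\|_2^2\le\sum_{j\ge k}N^{-j}e^{-2r_js}\qquad(k\ge0).
\end{equation}
By (\ref{R2}),
\[
Q(P_se_k)\le\theta\sum_{j\ge k}N^{-j}\Big(1+\frac1{2r_j}\Big)e^{-2r_js}.
\]
Since $\inf_jc_j>0$, the case $s=0$ gives the second part of (\ref{w1}). Adding the integral over $s$ gives the bound $\theta\sum_{j\ge k}N^{-j}(1+\frac1{2r_j})^2$, and hence (\ref{w3}).
\end{proof}

\subsection{The Laplace functional of the equilibrium}

Write $\|F\|_R=\int|F|\,dR$. Let $\mathcal F$ be the set of measurable functions $F$ of a family that take values in $[0,1]$, vanish at the empty family, and have $\|F\|_R<\infty$. The main examples are
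\[
F_f(\mu)=1-e^{-\langle\mu,f\rangle},\qquad 0\le f\in\ell^1(\Omega_N).
\]
Start the two-level system from a single family $\mu$, and let $\mu_1,\mu_2,\ldots$ be the families present at time $t$. Put
\[
U_tF(\mu)=1-\E_\mu\prod_i(1-F(\mu_i)).
\]
By the branching property, $(U_t)$ is a semigroup.

\begin{lemma}\label{exponent}
For $F\in\mathcal F$ the limit $\Lambda(F)=\lim_{t\to\infty}\|U_tF\|_R$ exists. For $F,H\in\mathcal F$ and $t\ge0$,
\begin{equation}\label{lip}
|\Lambda(F)-\Lambda(H)|\le\|U_tF-H\|_R .
\end{equation}
If $f=\sum_{k=1}^m\lambda_ke_k$ with all $\lambda_k\ge0$, then
\begin{equation}\label{lap}
\E\exp\Big(-\sum_{k=1}^m\lambda_k\zeta_k^{(N,\theta)}\Big)=e^{-\Lambda(F_f)} .
\end{equation}
For $\lambda\ge0$ and $k\ge1$,
\begin{equation}\label{tail}
0\le\theta\lambda-\Lambda(F_{\lambda e_k})\le\tfrac12\theta\lambda^2\sigma_k^{(N)} .
\end{equation}
\end{lemma}

\begin{proof}
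The difference of two products of numbers in $[0,1]$ is at most the sum of the absolute differences of their factors. Since family branching is critical, this gives $|U_tF-U_tH|\le S_t|F-H|$. By (\ref{R1}), $U_t$ is therefore a contraction of $\mathcal F$ in the norm $\|\cdot\|_R$.

Conditioning on the first family branching gives the usual equation
\[
U_tF=S_tF-\frac12\int_0^tS_{t-s}\big[(U_sF)^2\big]\,ds .
\]
Integrating against $R$ we get
\begin{equation}\label{loss}
\|U_tF\|_R=\|F\|_R-\frac12\int_0^t\|(U_sF)^2\|_R\,ds .
\end{equation}
So $\Lambda(F)$ exists. The semigroup property gives $\Lambda(F)=\Lambda(U_tF)$, and the contraction property then gives (\ref{lip}).

Started from the Poisson system of families, the total population has Laplace transform $\exp(-\|U_tF_f\|_R)$ after time $t$. Letting $t\to\infty$ gives (\ref{lap}).

Finally, $0\le\langle\mu,f\rangle-F_f(\mu)\le\frac12\langle\mu,f\rangle^2$ and $U_sF_f(\mu)\le S_sF_f(\mu)\le\langle\mu,P_sf\rangle$. Hence (\ref{loss}) yields
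\[
0\le\theta\|f\|_1-\Lambda(F_f)\le\frac12Q(f)+\frac12\int_0^\infty Q(P_sf)\,ds,
\]
and (\ref{tail}) follows from (\ref{w3}).
\end{proof}

\subsection{From one scale to the next}

For $0\le f\in\ell^1(\Omega_N)$ we define a label $w$ whose values are functions on $\Omega_N$:
\[
\begin{array}{ll}
w=1-e^{-f}&\text{at the tips},\\[2pt]
\dot w=Aw-\frac12w^2&\text{along the edges},\\[2pt]
w=w'+w''-w'w''&\text{at the branch points}.
\end{array}
\]

\begin{lemma}\label{dual}
At depth $s$ we have $0\le w\le\min(1,ZP_sf)$. Moreover
\[
U_tF_f(\mu)=\E\Big[1-\prod_y(1-w_t(y))^{\mu(y)}\Big].
\]
\end{lemma}

\begin{proof}
Condition on $\T_t$, and suppose that the family at some point of the tree is $\mu$. We claim that the product of $e^{-\langle\mu_i,f\rangle}$ over the tips descending from this point has expectation $\prod_y(1-w(y))^{\mu(y)}$. This holds at the leaves, and it is preserved along an edge by (\ref{gf}). At a branch point both copies start from $\mu$ and evolve independently. So the two expectations multiply, and $(1-w')(1-w'')=1-w$. The bounds follow by the same induction.
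\end{proof}

\begin{proposition}\label{step}
Fix $1\le\ell<m$ and numbers $\lambda,\lambda_{\ell+1},\ldots,\lambda_m\ge0$. Put
\[
g=\sum_{k=\ell+1}^m\lambda_ke_k,\qquad f=\lambda e_\ell+g,\qquad f^*=\phi_{c_\ell}(\lambda)\,e_{\ell+1}+g .
\]
Then $\Lambda(F_f)-\Lambda(F_{f^*})\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Fix $T>0$ and put $c=c_\ell$, $\eps=N^{-\ell/2}$ and $t=T/\eps$. Note that $\eps\le N^{-1/2}$. The constants in $O(\cdot)$ may depend on $T$ and on the fixed data, but not on $N$, the tree, or the point of the tree.

With $u$ and $b$ as in (\ref{ub}), we compare $w$ with the label
\[
v=ue_\ell+h,\qquad h=be_{\ell+1}+Zg .
\]
This label is nonnegative, equals $f$ at the tips, and is added at branch points. By (\ref{ubbound}), $h$ is a nonnegative combination of $e_{\ell+1},\ldots,e_m$ whose coefficients have sum $O(Z)$. So (\ref{w1}) gives
\begin{equation}\label{hbound}
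\|h\|_\infty=O(Z\eps^2N^{-1}),\quad \|Ah\|_1=O(Z\eps N^{-1/2}),\quad Q(h)=O(Z^2\eps N^{-1/2}).
\end{equation}
Also $\|f\|_2^2\le\|f\|_1\|f\|_\infty=O(\eps^2)$.

\medskip\noindent\emph{Step 1: comparison on the tree.}
We follow $\Delta=\|w-v\|_1$ from the leaves to the root. At a dead end $\Delta=0$, and at a tip $\Delta\le\frac12\|f\|_2^2$. At a branch point of depth $s$, Lemma \ref{dual} gives $\|w'w''\|_1\le Z'Z''\|P_sf\|_2^2$, and therefore
\[
\Delta\le\Delta'+\Delta''+Z'Z''\|f\|_2^2 .
\]

Along an edge, let $\rho=\dot v-Av+\frac12v^2$ be the defect of $v$. Since $e_\ell^2=\eps^2e_\ell$, the equations (\ref{ub}) say that
\[
\dot v=-c\eps u(e_\ell-e_{\ell+1})-\tfrac12(ue_\ell)^2 .
\]
Hence
\[
\rho=-u\big[Ae_\ell+c\eps(e_\ell-e_{\ell+1})\big]-Ah+h\big(ue_\ell+\tfrac12h\big).
\]
By (\ref{w2}), (\ref{ubbound}) and (\ref{hbound}),
\[
\|\rho\|_1=O\big(Z\eps N^{-1/2}+Z^2\eps^2N^{-1}\big).
\]
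The difference $D=w-v$ satisfies $\dot D=(A-\frac12(w+v))D-\rho$, where $w+v\ge0$ acts by multiplication. For small $\delta>0$ the matrix $I+\delta(A-\frac12(w+v))$ has nonnegative entries and column sums at most one, so it is a contraction of $\ell^1$. Thus $\Delta$ grows along an edge at rate at most $\|\rho\|_1$.

Adding the three contributions over the tree, we have
\[
\|w_t-v_t\|_1\le\tfrac12Z_t\|f\|_2^2+\sum_{\text{branch points}}Z'Z''\|f\|_2^2+\int_{\T_t}\|\rho\|_1 .
\]
Taking expectations with (\ref{Z}) and (\ref{mean}), and recalling that $t\eps=T$, gives
\begin{equation}\label{key}
\E\|w_t-v_t\|_1=O\big((1+t)\eps^2+t\eps N^{-1/2}+t(1+t)\eps^2N^{-1}\big)=O(N^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: averaging over the tree.}
The quantity $1-\prod_y(1-w(y))^{\mu(y)}$ lies between $1-e^{-\langle\mu,w\rangle}$ and $\langle\mu,w\rangle$. Consequently
\[
\Big|1-\prod_y(1-w(y))^{\mu(y)}-\langle\mu,h\rangle\Big|\le\langle\mu,|w-h|\rangle+\tfrac12\langle\mu,h\rangle^2 .
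\]
Apply this at the root, take expectations, and integrate against $R$. By Lemma \ref{dual},
\begin{align*}
\big\|U_tF_f-\langle\,\cdot\,,\E h_t\rangle\big\|_R
&\le\theta\,\E\|w_t-v_t\|_1+\theta\,\E u_t+\tfrac12\E Q(h_t)\\
&\le\theta\lambda e^{-cT}+O(N^{-1/2}).
\end{align*}
The last line uses (\ref{key}), (\ref{ubbound}) and (\ref{hbound}), together with $\eps\,\E Z_t^2=\eps+T$.

Next, $\E h_t-f^*=(\E b_t-\phi_c(\lambda))e_{\ell+1}$. So (\ref{phieps}) gives
\[
\big\|\langle\,\cdot\,,\E h_t\rangle-F_{f^*}\big\|_R\le\theta\lambda e^{-cT}+\theta\,|\phi_c^\eps(\lambda)-\phi_c(\lambda)|+\tfrac12Q(f^*).
\]
The last two terms tend to $0$ as $N\to\infty$, by Lemma \ref{kernel} and (\ref{w1}). From (\ref{lip}) we conclude that
\[
\limsup_{N\to\infty}|\Lambda(F_f)-\Lambda(F_{f^*})|\le2\theta\lambda e^{-cT},
\]
and $T$ is arbitrary.
\end{proof}

\subsection{Identification of the limiting chain}

\begin{proof}[Proof of Theorem \ref{main}]
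By (\ref{lap}) and (\ref{tail}), $\E\exp(-\lambda\zeta_k^{(N,\theta)})\ge e^{-\theta\lambda}$ for all $\lambda\ge0$. So the sequences $\{\zeta_k^{(N,\theta)}\}_{k\ge1}$ are tight in $\mathbb R_+^{\mathbb N}$. Let $\{\zeta_k\}_{k\ge1}$ be a limit in law along a subsequence.

\medskip\noindent\emph{Transitions.}
Proposition \ref{step} and (\ref{lap}) give
\[
\E\exp\Big(-\lambda\zeta_\ell-\sum_{k=\ell+1}^m\lambda_k\zeta_k\Big)
=\E\exp\Big(-\phi_{c_\ell}(\lambda)\zeta_{\ell+1}-\sum_{k=\ell+1}^m\lambda_k\zeta_k\Big)
\]
for all $m>\ell$ and all nonnegative coefficients. By the monotone class theorem,
\begin{equation}\label{markov}
\E\big[e^{-\lambda\zeta_\ell}\,\big|\,\zeta_{\ell+1},\zeta_{\ell+2},\ldots\big]=e^{-\phi_{c_\ell}(\lambda)\zeta_{\ell+1}} .
\end{equation}
By Lemma \ref{kernel}, this says that $\{\zeta_k\}$ is a backward Markov chain with kernels $\Pi_\ell$.

\medskip\noindent\emph{Boundary condition.}
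Letting $N\to\infty$ in (\ref{tail}) gives
\[
0\le\theta\lambda+\log\E e^{-\lambda\zeta_k}\le\frac{\theta\lambda^2}8\sum_{j\ge k}c_j^{-2}.
\]
Dividing by $\lambda$ and letting $\lambda\downarrow0$ shows that $\E\zeta_k=\theta$. Letting $k\to\infty$ instead, and using (\ref{hyp}), shows that $\zeta_k\to\theta$ in probability. By (\ref{markov}), the conditional mean of $\zeta_\ell$ is $\phi_{c_\ell}'(0)\zeta_{\ell+1}$. Since all means equal $\theta$, we have $\phi_{c_\ell}'(0)=1$. Thus $\{\zeta_k\}$ is a reversed martingale, and its convergence to $\theta$ is almost sure.

\medskip\noindent\emph{Uniqueness.}
Let $\{\zeta_k\}$ be any sequence that satisfies (\ref{markov}) and tends to $\theta$. Given $\lambda_1,\ldots,\lambda_m\ge0$, put $\lambda_k=0$ for $k>m$ and define
\[
\alpha_1=\lambda_1,\qquad \alpha_{k+1}=\lambda_{k+1}+\phi_{c_k}(\alpha_k).
\]
Since $0\le\phi_c(\lambda)\le\lambda$, the $\alpha_k$ are nonincreasing for $k\ge m$ and have a limit $\alpha_\infty$. Applying (\ref{markov}) for $\ell=1,\ldots,j-1$, where $j\ge m$, we get
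\[
\E\exp\Big(-\sum_{k=1}^m\lambda_k\zeta_k\Big)=\E e^{-\alpha_j\zeta_j}\longrightarrow e^{-\theta\alpha_\infty}\qquad(j\to\infty).
\]
This determines the law of $\{\zeta_k\}$. Hence the chain in the theorem exists and is unique, and every subsequential limit has its law.
\end{proof}

\section{Appendix}

\subsection{The canonical measure of the one-level equilibrium}

We recall why (\ref{R1}) and (\ref{R2}) hold. Let each family of the Poisson system evolve for a time $t$ under the one-level dynamics. The nonempty families then form a Poisson system with intensity $RS_t$, whose superposition is again the equilibrium. The canonical measure is unique, so $RS_t=R$ away from the empty family.

For the moments, let $f\ge0$ have finite support, let $\delta>0$, and solve (\ref{gf}) with $w_0=1-e^{-\delta f}$. Started from the Poisson field, the one-level system has Laplace transform $\exp(-\theta\|w_s\|_1)$ at time $s$. Summing the equation for $w$ over $\Omega_N$ and letting $s\to\infty$ gives
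\[
\int\big(1-e^{-\delta\langle\mu,f\rangle}\big)R(d\mu)=\theta\|1-e^{-\delta f}\|_1-\frac\theta2\int_0^\infty\|w_s\|_2^2\,ds .
\]
Here $w_s/\delta\le P_sf$, and $w_s/\delta\to P_sf$ as $\delta\downarrow0$. Also $\int_0^\infty\|P_sf\|_2^2\,ds<\infty$, by (\ref{l2}) with $k=0$, which does not involve $R$. So the right side equals
\[
\theta\delta\|f\|_1-\frac{\theta\delta^2}2\Big(\|f\|_2^2+\int_0^\infty\|P_sf\|_2^2\,ds\Big)+o(\delta^2).
\]
On the left, $\delta^{-1}(1-e^{-\delta z})\uparrow z$ and $\delta^{-2}(\delta z-1+e^{-\delta z})\uparrow z^2/2$ as $\delta\downarrow0$. This gives both moment formulas. They extend to all $f\ge0$ by monotone convergence.

\end{document}
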